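\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\G}{\mathbf{G}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\tg}{\widetilde{\mathfrak{g}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
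\newcommand{\GD}{\check{G}}
\newcommand{\TD}{\check{T}}
\newcommand{\GO}{\check{G}(\mathscr{O})}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\Kb}{K^{\mathrm{b}}}
\newcommand{\Dmix}{D^{\mathrm{mix}}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\simto}{\xrightarrow{\sim}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tilt}{Tilt}
\DeclareMathOperator{\Parity}{Parity}
\DeclareMathOperator{\PParity}{PParity}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\begin{abstract}
We give short proofs of Riche's theorems on the Kostant section and the universal centralizer of a reductive group, in positive characteristic and with integral coefficients, and of his mixed modular derived Satake equivalence. The former are deduced from an action of divided difference operators on a cover of the affine space $e+\fb$. The latter is deduced from localization at torus fixed points, without computing the cohomology ring of the affine Grassmannian.
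\end{abstract}

\title[Kostant section and derived Satake: short proofs]{Kostant section and modular derived Satake equivalence from the regular semisimple locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\subsection{Overview}

Riche's paper~\cite{Ri} contains two groups of results. The first extends Kostant's theorems~\cite{Ko} on the slice $\cS$ and on the universal centralizer to fields of positive characteristic and to localizations of $\ZZ$. The second, deduced from the first, is a mixed modular form of the derived Satake equivalence of Bezrukavnikov--Finkelberg~\cite{BF}. In this note we reprove both, under the same hypotheses and by a shorter route.

The two proofs follow one pattern. We first work over the regular semisimple locus, where only a torus and the Weyl group are visible. We then exclude poles by unique factorization (Lemma~\ref{lem:poles}).

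\subsection{The slice and the universal centralizer}

Let $\G$ be a split reductive group over a principal ideal domain, so that fields and localizations of $\ZZ$ are treated at once. Let $e \in \fg$ be a principal nilpotent element and $\fb$ the opposite Borel subalgebra. We show that $\cS \subset e+\fb$ is a section of $\fg \to \fg/\G$ (Theorem~\ref{thm:kostant}), that the universal centralizer is smooth and commutative over the regular locus (Theorem~\ref{thm:centralizer}), and that its Lie algebra is the pullback of the cotangent bundle of $\fg/\G$ (Theorem~\ref{thm:Lie}). These statements contain~\cite[Theorems~3.2.2, 3.4.2, 4.3.3, 4.4.4 and Corollaries~3.3.6, 3.3.8]{Ri}.

The proof in~\cite{Ri} starts from Springer's type-by-type computation of the elementary divisors of $\ad e$~\cite{Sp}. It continues with Kostant's theorem over $\CC$ and Demazure's theorem on Weyl group invariants~\cite{De}, and it treats integral coefficients by reduction to fields. Of these ingredients we keep only Demazure's theorem. Over $\Upsilon=e+\fb$, the Grothendieck resolution is the explicit map
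\[
\U \times \ft \to \Upsilon, \qquad (u,h) \mapsto u \cdot (e+h).
\]
The Weyl group acts on the source, and each simple reflection acts trivially over its wall. Divided differences then show that $\U \times \ft \cong \Upsilon \times_{\ft/W} \ft$. The injectivity of $\ad e$ on $\fn$, and Kostant's theorem, are read off from this isomorphism.

\subsection{Application to the derived Satake equivalence}

Let $\GD$ be a simply connected quasi-simple complex group with affine Grassmannian $\Gr$, and let $\G$ be its dual group over an algebraically closed field $\FF$ of very good characteristic. Theorem~\ref{thm:satake}, which is~\cite[Theorem~5.5.1]{Ri}, is a monoidal equivalence
\[
\Dmix_{\GO}(\Gr,\FF) \simto \Db\Coh^{\G \times \Gm}(\fg).
\]
The issue is to compute morphisms between parity sheaves. By duality one may assume that the source is the unit object. Such a morphism is an invariant cohomology class supported at the base point, and by parity the support condition can be tested over the fraction field of $\sH^\bullet_{\TD}(\mathrm{pt})$. There it says that the class is fixed by the centralizer of a regular semisimple element. The same condition describes equivariant polynomial maps on $\fg$.

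This argument dispenses with the following steps of~\cite{Ri}:
\begin{itemize}
\item the Yun--Zhu isomorphism between $\sH^{\TD}_\bullet(\Gr)$ and functions on the universal centralizer, and the passage to distribution algebras;
\item the full faithfulness of cohomology as a functor to $\sH_{\TD}^\bullet(\Gr)$-modules;
\item the computation of the Weyl group action by restriction to Levi subgroups;
\item the Kostant--Whittaker descent equivalence, and the appeal to exotic sheaves for $\Ext$-vanishing.
\end{itemize}
The geometric inputs that remain are listed in~\S\ref{ss:inputs}, and all of them are also inputs of~\cite{Ri}. One is the theorem of Mautner--Riche that spherical parity sheaves are perverse, which we do not reprove. Its proof in~\cite{MR} uses the Kostant section but not the equivalence above.

\subsection{Relation to earlier work}

The map $\U \times \ft \to \Upsilon$ is a finite-dimensional form of the Miura transformation~\cite{DS}, and formula~\eqref{eqn:reflection} appears in~\cite[\S5.4]{Ri}. Lemma~\ref{lem:demazure} is Demazure's argument. In characteristic $0$ it is a known descent criterion~\cite{Gi2,Lo}, which Gannon--Ginzburg~\cite{GaG} use to describe functions on the universal centralizer. We have not found in the literature its use to prove the results of Springer and Kostant. The contraction argument in~\S\ref{ss:kostant} is that of~\cite{GG}, and the formal deductions in~\S\ref{ss:centralizer} follow~\cite{Ri,Ng}. Regular centralizers over general bases are studied in~\cite{BC,Co}.

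Viewing fixed point localization as a grading of the fiber functor goes back to Ginzburg~\cite{Gi1}. Comparing two modules through their images in one free module is the method of Ginzburg--Riche~\cite{GR}, who identify the images by reduction to rank one. The principle that morphisms of free modules can be tested over the fraction field is also used in~\cite[\S1]{MR}.

\section{Preliminaries}

\subsection{Notation and assumptions}
\label{ss:notation}

Let $k$ be a principal ideal domain, possibly a field, and let $\G$ be a split connected reductive $k$-group of rank $r$. Fix a split maximal torus $\T$ and opposite Borel subgroups $\B=\T\U$ and $\B^+=\T\U^+$. The Lie algebras of $\G,\T,\B,\B^+,\U,\U^+$ are $\fg,\ft,\fb,\fb^+,\fn,\fn^+$. Free $k$-modules are regarded as affine spaces, and $R:=\cO(\ft)$.

Let $\Phi$ be the root system, whose positive roots are those of $\fn^+$, and let $\Delta$ be the set of simple roots. A root and its coroot have differentials $d\alpha \in \ft^*$ and $h_\alpha \in \ft$. The Weyl group is $W$, its longest element is $w_0$, and the length of $w$ is $|w|$. The height of roots gives a grading $\fg=\bigoplus_i \fg^i$, and the sum $\check\lambda_\circ$ of the positive coroots acts on $\fg^i$ with weight $2i$. Choose a generator $e_\alpha$ of each simple root space, and set
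\[
e:=\sum_{\alpha \in \Delta} e_\alpha, \qquad \Upsilon:=e+\fb .
\]
The group $\U$ preserves $\Upsilon$. We consider four conditions, which for an algebraically closed field are those of~\cite{Ri}.
\begin{itemize}
\item[(C1)] $d\alpha \neq 0$ for all $\alpha \in \Phi$.
\item[(C2)] The bad primes, and the order of the torsion subgroup of $X_*(\T)/\ZZ\check\Phi$, are invertible in $k$.
\item[(C3)] (C2) holds, and the order of the torsion subgroup of $X^*(\T)/\ZZ\Phi$ is invertible in $k$.
\item[(C4)] (C2) holds, and there is a $\G$-equivariant isomorphism $\kappa \colon \fg \simto \fg^*$.
\end{itemize}
The torsion conditions say that $(h_\alpha)_{\alpha \in \Delta}$, resp.~$(d\alpha)_{\alpha \in \Delta}$, is a basis of a direct summand of $\ft$, resp.~$\ft^*$. So (C3) implies (C1). Also (C4) implies (C3), because by invariance $\kappa \colon \ft \simto \ft^*$ sends $h_\alpha$ to a multiple of $d\alpha$.

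Consider the Lie algebra of the simply connected Chevalley group of type $\Phi$. Rescale its Killing form on each simple factor so that short coroots have square $2$. Then $c_\alpha:=(h_\alpha,h_\alpha)/2$ is $1$ or a bad prime. In a Chevalley basis $(x_\alpha)$, invariance gives $(x_\alpha,x_{-\alpha})=c_\alpha$ and $(h_\alpha,h)=c_\alpha\, d\alpha(h)$. Hence under (C2) we obtain perfect pairings $\fg^i \times \fg^{-i} \to k$ for $i \geq 1$, such that
\begin{equation}
\label{eqn:skew}
([e,y],y')=-(y,[e,y']) \qquad \text{for } y \in \fg^i,\ y' \in \fg^{-i-1}.
\end{equation}
The whole form is perfect once the primes which are not very good are inverted. Together with the trace form of $\mathrm{GL}_n$, this shows that the groups over $\ZZ[1/N]$ treated in~\cite[Section~4]{Ri} satisfy (C4).

\subsection{Absence of poles}

\begin{lem}
\label{lem:poles}
Let $Y$ be an affine space over $k$ and $X$ an integral scheme. Let $\varphi \colon X \to Y$ be a dominant morphism whose image contains every point of codimension $1$. If $f$ is a rational function on $Y$ and $\varphi^*f$ is regular, then $f$ is regular.
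\end{lem}

\begin{proof}
Write $f=f_1/f_2$ in lowest terms, and suppose that $p$ is a prime factor of $f_2$. The function $\varphi^*f_1=\varphi^*f \cdot \varphi^*f_2$ vanishes at a point of $X$ above the generic point of $\{p=0\}$. So $p$ divides $f_1$, a contradiction.
\end{proof}

\subsection{The adjoint quotient}
\label{ss:quotient}

Assume (C1). Let $\tg:=\G \times^{\B^+} \fb^+$, with its natural maps $\pi \colon \tg \to \fg$ and $\nu \colon \tg \to \fb^+/\fn^+=\ft$. Let $\ft_\rs \subset \ft$ be the open subscheme where all $d\alpha$ are invertible, and $\fg_\rs \subset \fg$ the one where the coefficient of degree $r$ of the characteristic polynomial of $\ad x$ is invertible. We use three standard facts (see~\cite[14.25]{Bo} and~\cite[\S\S13.3--13.4]{J2}).
\begin{itemize}
\item[(F1)] The morphism $\pi$ is surjective.
\item[(F2)] The map $(u,h) \mapsto u \cdot h$ is an isomorphism $\U^+ \times \ft_\rs \simto \ft_\rs+\fn^+$. Hence $\pi^{-1}(\fg_\rs)=\nu^{-1}(\ft_\rs)=\G/\T \times \ft_\rs$.
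\item[(F3)] The morphism $\G/\T \times \ft_\rs \to \fg_\rs$ is a $W$-torsor for the action $w(g\T,h)=(g\dot w^{-1}\T,wh)$. The centralizer of a geometric point $h$ of $\ft_\rs$ is the preimage in $N_\G(\T)$ of its stabilizer in $W$.
\end{itemize}
These hold over $k$ for the usual reasons. Fact (F1) concerns geometric points, and (F2) is an induction on heights. In (F3) the morphism is \'etale, its differential being $(y,h') \mapsto [y,h]+h'$. Its geometric fibers are free $W$-orbits, because $\T$ is the identity component of the centralizer of $h$.

Chevalley's theorem follows by a well-known argument.

\begin{lem}
Restriction is an isomorphism $\cO(\fg)^\G \simto R^W$. The resulting morphism $\chi \colon \fg \to \fg/\G=\ft/W$ satisfies $\chi \circ \pi=q \circ \nu$, where $q \colon \ft \to \ft/W$ is the quotient map.
\end{lem}

\begin{proof}
Restriction is injective because $\G \cdot \ft$ is dense. If $f \in R^W$, then by (F3) $\nu^*f$ is the pullback of a $\G$-invariant function on $\fg_\rs$. This function is regular on $\fg$ by (F1) and Lemma~\ref{lem:poles}, and it restricts to $f$.
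\end{proof}

\begin{lem}
\label{lem:fibers}
If $k$ is an algebraically closed field, the fibers of $\chi$ are irreducible of dimension at most $\dim \G-r$.
\end{lem}

\begin{proof}
The fiber through $h \in \ft$ is the union of the sets $\G \cdot (wh+\fn^+)$ for $w \in W$. These sets coincide. Indeed, let $\alpha \in \Delta$ with $s_\alpha h \neq h$, and let $\fn'$ be the sum of the other positive root spaces. Since $d\alpha(h) \neq 0$, the root subgroup of $\alpha$ moves any point of $h+\fn^+$ into $h+\fn'$, and $\dot s_\alpha$ maps $h+\fn'$ into $s_\alpha h+\fn^+$. So the fiber is the image of the irreducible variety $\G \times^{\B^+}(h+\fn^+)$, of dimension $\dim \G-r$.
\end{proof}

An element is \emph{regular} if its centralizer has dimension $r$. By Lemma~\ref{lem:fibers}, a regular orbit is open and dense in its fiber. In particular each fiber contains at most one such orbit.

\subsection{Divided differences}

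Assume (C1) and (C2). For $\alpha \in \Delta$ set $\partial_\alpha:=(d\alpha)^{-1}(1-s_\alpha)$, an element of the twisted group ring $\cO(\ft_\rs) \rtimes W$. We use two results of Demazure~\cite[\S\S4--7]{De}.
\begin{itemize}
\item[(D1)] The product $\partial_w$ of the $\partial_\alpha$ along a reduced expression depends only on $w$. One has $\partial_v\partial_w=\partial_{vw}$ if $|vw|=|v|+|w|$, and $\partial_v\partial_w=0$ otherwise.
\item[(D2)] There is $\omega \in R$ with $\partial_{w_0}\omega=1$. In other words, the torsion index is invertible under (C2).
\end{itemize}

\begin{lem}
\label{lem:demazure}
The group $W$ acts faithfully on $R$. Let $A \supset R$ be a domain with a $W$-action extending that on $R$, such that $s_\alpha$ acts trivially on $A/(d\alpha)$ for all $\alpha \in \Delta$. Then $R \otimes_{R^W} A^W \to A$ is an isomorphism.
\end{lem}

\begin{proof}
The operators $\partial_w$ preserve $A$ and are $A^W$-linear. Put $b_w:=\partial_{w^{-1}w_0}\omega \in R$. By (D1) and (D2),
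\begin{equation}
\label{eqn:triangular}
\partial_v b_w=\delta_{v,w} \qquad \text{whenever } |v| \geq |w|.
\end{equation}
Thus the operators $\partial_v$ on $R$ are linearly independent over the fraction field of $R$. They are linear combinations of elements of $W$, so the action is faithful.

We claim that $(b_w)$ is a basis of $A$ over $A^W$. Independence follows from~\eqref{eqn:triangular}. Let $f \in A$ be nonzero, and let $n$ be the largest length of an element $w$ with $\partial_w f \neq 0$. For $|w|=n$, the element $\partial_w f$ is killed by all $\partial_\alpha$, so it lies in $A^W$. By~\eqref{eqn:triangular}, the difference $f-\sum_{|w|=n} b_w\,\partial_w f$ is killed by all $\partial_v$ with $|v| \geq n$. The claim follows by induction on $n$. Applying it to both $A$ and $R$ proves the lemma.
\end{proof}

\section{The Kostant section and the universal centralizer}

In this section (C1) and (C2) are always assumed.

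\subsection{The Grothendieck resolution over $\Upsilon$}

Define $\mu \colon \U \times \ft \to \Upsilon$ by $\mu(u,h)=u \cdot (e+h)$.

\begin{lem}
\label{lem:miura}
The map $(u,h) \mapsto [u:e+h]$ is an isomorphism $\U \times \ft \simto \pi^{-1}(\Upsilon)$. In particular $\mu$ is surjective.
\end{lem}

\begin{proof}
The open cell $\U \times \fb^+$ of $\tg$ meets $\pi^{-1}(\Upsilon)$ in $\U \times (\fb^+ \cap \Upsilon)=\U \times (e+\ft)$. It remains to see that $\pi^{-1}(\Upsilon)$ misses the other Bruhat cells. If $[u\dot w:y]$ is a geometric point of $\pi^{-1}(\Upsilon)$, with $u \in \U$, then $\dot w \cdot y$ lies in $\Upsilon \cap \dot w \cdot \fb^+$. Its components in all simple root spaces are nonzero. So $w^{-1}(\Delta)$ consists of positive roots, and $w=1$.
\end{proof}

\begin{prop}
\label{prop:cartesian}
The morphism $\U \times \ft \to \Upsilon \times_{\ft/W} \ft$, $(u,h) \mapsto (\mu(u,h),h)$, is an isomorphism. Moreover $\chi^*$ identifies $R^W$ with $\cO(\Upsilon)^\U$.
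\end{prop}

\begin{proof}
By Lemma~\ref{lem:miura} and (F3), $\mu$ restricts to a $W$-torsor $\U \times \ft_\rs \to \Upsilon \cap \fg_\rs$, and the projection to $\ft_\rs$ is $W$-equivariant. Let $\alpha \in \Delta$. Let $e_{-\alpha}$ be the root vector with $[e_\alpha,e_{-\alpha}]=h_\alpha$, and $u_{-\alpha}$ the corresponding root homomorphism. This root subgroup fixes $e_\beta$ for $\beta \in \Delta \smallsetminus \{\alpha\}$, so a calculation in $\mathrm{SL}_2$ gives
\[
u_{-\alpha}(c) \cdot (e+h)=e+h-c\,h_\alpha+c\,(d\alpha(h)-c)\,e_{-\alpha}.
\]
Taking $c=d\alpha(h)$, we find that $\mu$ is invariant under the involution
\begin{equation}
\label{eqn:reflection}
(u,h) \mapsto \bigl(u\,u_{-\alpha}(-d\alpha(h)),\ s_\alpha h\bigr)
\end{equation}
of $\U \times \ft$. As $\U \times \ft_\rs$ is connected, this involution is the action of an element of $W$. That element is $s_\alpha$, since $W$ acts faithfully on $\ft$.

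Therefore $W$ preserves $A:=\cO(\U \times \ft)$, and $s_\alpha$ acts trivially on $A/(d\alpha)$. An element of $A^W$ comes from a function on $\Upsilon \cap \fg_\rs$, which is regular on $\Upsilon$ by Lemma~\ref{lem:poles}. So $A^W=\cO(\Upsilon)$, and the first claim is Lemma~\ref{lem:demazure}. Finally $\cO(\Upsilon)^\U=A^W \cap A^\U=A^W \cap R=R^W$.
\end{proof}

\begin{cor}[Springer]
\label{cor:springer}
The map $\ad e \colon \fn \to \fb$ is injective, with free cokernel.
\end{cor}

\begin{proof}
The group $\U$ acts freely on $\U \times \ft$, hence on $\Upsilon \times_{\ft/W} \ft$. The stabilizer of $(e,0)$ is the stabilizer of $e$, so the latter is the trivial group scheme. Passing to Lie algebras, $\ad e$ is injective on $\fn \otimes k'$ for every field $k'$ over $k$. Since $k$ is a principal ideal domain, this gives the claim.
\end{proof}

\subsection{Kostant's theorem}
\label{ss:kostant}

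Choose a graded complement $\fs$ to $[e,\fn]$ in $\fb$. It is free of rank $r$. Set $\cS:=e+\fs$. The action $t \cdot x=t^{-2}\check\lambda_\circ(t) \cdot x$ of $\Gm$ preserves $\cS$ and $\Upsilon$, and contracts them to $e$.

\begin{thm}
\label{thm:kostant}
Assume {\rm (C1)} and {\rm (C2)}. The action map $\U \times \cS \to \Upsilon$ and the natural morphisms $\cS \to \Upsilon/\U \to \fg/\G$ are isomorphisms.
\end{thm}

\begin{proof}
Let $\Gm$ act on $\U$ by conjugation through $\check\lambda_\circ$. Then $\cO(\Upsilon) \to \cO(\U \times \cS)$ is a graded homomorphism of polynomial rings with generators of positive degree. The differential at $(1,e)$ is $(y,y') \mapsto [y,e]+y'$, which is an isomorphism $\fn \oplus \fs \to \fb$ by Corollary~\ref{cor:springer}. So our homomorphism is surjective, by induction on the degree. It is bijective because the graded pieces of the two rings are free of the same finite rank. Hence $\cO(\cS)=\cO(\Upsilon)^\U$, which is $\cO(\fg)^\G$ by Proposition~\ref{prop:cartesian}.
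\end{proof}

\subsection{The universal centralizer}
\label{ss:centralizer}

Let $\I \subset \G \times \fg$ be the group scheme over $\fg$ defined by $g \cdot x=x$, and let $\I_\cS$ be its restriction to $\cS$.

\begin{thm}
\label{thm:centralizer}
Assume {\rm (C3)}.
\begin{enumerate}
\item The action map $a \colon \G \times \cS \to \fg$ is smooth. The geometric points of its open image $\fg_\reg$ are exactly the regular elements.
\item The restriction $\chi_\reg$ of $\chi$ to $\fg_\reg$ is smooth and surjective.
\item The restriction $\I_\reg$ of $\I$ to $\fg_\reg$ is smooth and commutative. It is the pullback under $\chi_\reg$ of the group scheme $\J$ on $\ft/W$ obtained from $\I_\cS$ through $\cS \cong \ft/W$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The map $\ad e \colon \fg^i \to \fg^{i+1}$ is surjective for $i=0$ by (C3). For $i \geq 1$ it is, by~\eqref{eqn:skew}, the negative transpose of the split injection $\ad e \colon \fg^{-i-1} \to \fg^{-i}$, so it is again surjective. Hence $\fg=\fs+[e,\fg]$. The locus of points $x \in \cS$ at which
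\begin{equation}
\label{eqn:transverse}
\fg=\fs+[x,\fg]
\end{equation}
fails is closed and $\Gm$-stable. It does not meet the section $e$, so it is empty. By $\G$-equivariance the differential of $a$ is everywhere surjective, and $a$ is smooth.

Now work in a geometric fiber over $\Spec k$. By~\eqref{eqn:transverse}, the centralizer of $x \in \cS$ has dimension at most $r$, so $x$ is regular by Lemma~\ref{lem:fibers}. Each fiber of $\chi$ meets $\cS$ and contains at most one regular orbit. So $\G \cdot \cS$ is the set of regular elements.

(2) The composition $\chi_\reg \circ a$ is the projection to $\cS \cong \ft/W$, and $a$ is a smooth cover of $\fg_\reg$.

(3) If $x$ and $g \cdot x$ both lie in $\cS$, they are equal by Theorem~\ref{thm:kostant}. This holds for points with values in any $k$-algebra, so $\I_\cS=a^{-1}(\cS)$, which is smooth over $\cS$. Conjugation gives an isomorphism $\G \times \I_\cS \simto a^*\I_\reg$, so $\I_\reg$ is smooth. Its generic fiber is a torus, by (F3) and the faithfulness of $W$. By flatness, $\I_\reg$ is commutative.

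Two points $(g,x)$ and $(g',x')$ with the same image under $a$ satisfy $x=x'$, and $g^{-1}g'$ centralizes $x$. By commutativity they define the same conjugation isomorphism, which therefore descends to $\chi_\reg^*\J \simto \I_\reg$.
\end{proof}

\begin{cor}
\label{cor:codim}
Assume {\rm (C3)}, and that $k$ is an algebraically closed field. The image of $\G \times \ft \to \fg$, $(g,h) \mapsto g \cdot (e+h)$, has complement of codimension at least~$2$.
\end{cor}

\begin{proof}
Since $\mu$ is surjective, the image is $\G \cdot \Upsilon=\G \cdot \cS=\fg_\reg$. It contains $\fg_\rs$, so its complement lies over $q(\ft \smallsetminus \ft_\rs)$, which has dimension at most $r-1$. By Lemma~\ref{lem:fibers}, the complement meets each fiber of $\chi$ in dimension at most $\dim \G-r-1$.
\end{proof}

\subsection{Lie algebras}

\begin{thm}
\label{thm:Lie}
Assume {\rm (C4)}. Then $\kappa$ and the differential of $\chi$ give isomorphisms of sheaves of commutative Lie algebras
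\[
\Lie(\I_\reg) \cong \chi_\reg^*\Omega_{\ft/W}, \qquad \Lie(\I_\cS) \cong \Omega_\cS, \qquad \Lie(\J) \cong \Omega_{\ft/W}.
\]
\end{thm}

\begin{proof}
Let $x$ be the tautological point of $\fg$, and let $\mathcal{T}$ be the tangent sheaf of the affine space $\ft/W \cong \cS$. Consider the complex
\[
\fg \otimes \cO \xrightarrow{\ad x} \fg \otimes \cO \xrightarrow{d\chi} \chi^*\mathcal{T} \to 0 .
\]
It is exact on $\cS$, because~\eqref{eqn:transverse} holds and $d\chi$ is an isomorphism on $\fs \otimes \cO_\cS$. By equivariance and the faithful flatness of $a$, it is exact on $\fg_\reg$. Now dualize. Since $\kappa$ intertwines $\ad x$ with its negative transpose, we obtain $\chi^*\Omega_{\ft/W} \cong \ker(\ad x)$ on both $\cS$ and $\fg_\reg$. This kernel is the Lie algebra of the centralizer. The third isomorphism is a restatement of the second.
\end{proof}

\subsection{Variant over $\tg$}

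Assume (C3). By Lemma~\ref{lem:miura} and Proposition~\ref{prop:cartesian}, the morphism $(\pi,\nu) \colon \tg \to \fg \times_{\ft/W} \ft$ is an isomorphism over $\cS$. By equivariance it is one after pullback along $a$, hence over $\fg_\reg$. In particular $\nu \colon \pi^{-1}(\cS) \to \ft$ is an isomorphism. As $\G$ acts trivially on $\ft$, the universal stabilizer over $\pi^{-1}(\fg_\reg)$ is the pullback of $\I_\reg$. It is thus smooth and commutative, and under (C4) its Lie algebra is the pullback of $\Omega_{\ft/W}$. This gives the variants in~\cite[\S3.5 and \S4.5]{Ri}.

\section{Application: the derived Satake equivalence}

\subsection{Notation and statement}
\label{ss:inputs}

Let $\GD$ be a simply connected quasi-simple complex group with maximal torus $\TD$. Set $\mathscr{O}=\CC[[z]]$, $\mathscr{K}=\CC((z))$ and $\Gr=\GD(\mathscr{K})/\GO$. A cocharacter $\lambda$ of $\TD$ gives a point $L_\lambda \in \Gr$, with inclusion $i_\lambda$ and $\GO$-orbit $\Gr^\lambda$. Let $k=\FF$ be an algebraically closed field whose characteristic is $0$ or very good for $\GD$. The dual group $\G$ over $\FF$ is adjoint and satisfies (C3). All sheaves have coefficients in $\FF$.

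Let $\Parity \subset \Db_{\GO}(\Gr,\FF)$ be the category of equivariant parity complexes~\cite{JMW}, and $\PParity$ its subcategory of perverse objects. Convolution is denoted by $\star$, and its unit by $\delta$. Put
\[
\Lambda:=\sH^\bullet_{\TD}(\mathrm{pt})=\cO(\ft^*), \qquad \sM(\cF):=\sH^\bullet_{\TD}(\Gr,\cF).
\]
Under our assumption $\sH^\bullet_{\GO}(\mathrm{pt})=\Lambda^W$; see~\cite[\S3.2]{MR} for references. We use the following results.
\begin{itemize}
\item[(G1)] Cohomology gives a tensor equivalence $\sS$ from equivariant perverse sheaves to $\Rep(\G)$. The cohomological grading is given by $\check\lambda_\circ$. See~\cite{MV}.
\item[(G2)] The category $\Parity$ is stable under $\star$, and its objects are finite sums of shifts of the indecomposable parity sheaves $\cE^\lambda$~\cite{JMW}. Each $\cE^\lambda$ is perverse~\cite[Corollary~1.6]{MR}, and $\sS(\cE^\lambda)$ is the indecomposable tilting module of highest weight $\lambda$~\cite[Proposition~3.3]{JMW2}. Thus $\sS \colon \PParity \simto \Tilt(\G)$.
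\item[(G3)] On perverse sheaves there is a graded monoidal isomorphism $\sM(\cF) \cong \Lambda \otimes \sS(\cF)$~\cite[Lemmas~2.2 and~2.4]{YZ}. Under it, the equivariant first Chern class $c_1$ of the determinant line bundle acts as the $\fg$-valued function $\xi \mapsto e+\tau(\xi)$ on $\ft^*$. Here $e$ is a sum of nonzero vectors in the simple root spaces, one in each, and $\tau \colon \ft^* \to \ft$ is a $W$-equivariant linear isomorphism~\cite[Propositions~5.6 and~5.7]{YZ}.
\end{itemize}
In~\cite{YZ} the coefficients of $e$, and the ratios $\tau(d\alpha)/h_\alpha$, are up to sign squared root lengths in $\{1,2,3\}$. They are nonzero in $\FF$, and the signs will play no role.

Set $\Dmix_{\GO}(\Gr,\FF):=\Kb\Parity$. Write $\{1\}$ for the shift coming from $\Parity$, and $\langle 1 \rangle:=\{-1\}[1]$. On the other side, $\G \times \Gm$ acts on $\fg$ by $(g,t) \cdot x=t^{-2}g \cdot x$, and $\langle 1 \rangle$ is the twist by the tautological character of $\Gm$.

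\begin{thm}
\label{thm:satake}
There is an equivalence of monoidal triangulated categories
\[
\Theta \colon \Dmix_{\GO}(\Gr,\FF) \simto \Db\Coh^{\G \times \Gm}(\fg)
\]
such that $\Theta \circ \langle 1 \rangle \cong \langle 1 \rangle[1] \circ \Theta$, and $\Theta(\cF) \cong \sS(\cF) \otimes \cO_\fg$ for $\cF$ in $\PParity$.
\end{thm}

From now on we identify $\Lambda$ with $R$ through $\tau$. If $\cF$ is perverse and $V=\sS(\cF)$, then $\sM(\cF)=R \otimes V$ is the space of polynomial maps $\ft \to V$, and $c_1$ acts by
\[
\epsilon \colon \ft \to \fg, \qquad \epsilon(h)=e+h.
\]
Let $Q$ be the fraction field of $R$, and let $\bZ \subset \G_Q$ be the centralizer of $\epsilon \in \fg \otimes Q$. By (F2) there is a morphism $u \colon \ft_\rs \to \U^+$ with $u(h) \cdot h=e+h$. By (F3) and the faithfulness of $W$, the generic point of $\ft$ has centralizer $\T_Q$. Hence $\bZ=u\T_Qu^{-1}$.

\subsection{Equivariant cohomology}
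\label{ss:cohomology}

We recall how the monoidal structure of $\sM$ is defined (see~\cite[\S2.3]{YZ} and~\cite[\S\S5--6]{MV}). Let $Y \to \CC$ be the Beilinson--Drinfeld convolution family, with the first modification at a variable point $p$ and the second at $0$. Its fibers at $0$ and $1$ are
\[
Y_0=\GD(\mathscr{K}) \times^{\GO} \Gr, \qquad Y_1=\Gr \times \Gr ,
\]
and $\GD$ acts fiberwise. The space $Y$ is a $\Gr$-bundle over $\Gr \times \CC$. Near each $\{L_\lambda\} \times \CC$ this bundle is $\TD$-equivariantly trivial, since the points of the translated big cell around $L_\lambda$ have canonical representatives by polynomial loops.

Two objects $\cF,\cF'$ of $\Db_{\GO}(\Gr,\FF)$ define, functorially, a $\GD$-equivariant twisted product $\cK$ on $Y$. In the charts just described it is constant in the direction of $\CC$, and its support is proper over $\CC$. So the restriction maps $\sH^\bullet_{\TD}(Y,\cK) \to \sH^\bullet_{\TD}(Y_p,\cK)$ are isomorphisms. When $\sM(\cF)$ and $\sM(\cF')$ are free over $R$, the cases $p=0,1$ and the K\"unneth formula give
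\begin{equation}
\label{eqn:fusion}
\sM(\cF) \otimes_R \sM(\cF') \simto \sM(\cF \star \cF').
\end{equation}
This isomorphism is natural for all morphisms in the equivariant derived category, and makes $\sM$ a monoidal functor on $\Parity$. It also commutes with the action of $W=N_{\GD}(\TD)/\TD$ on $\TD$-equivariant cohomology, because the construction is $\GD$-equivariant.

\begin{lem}
\label{lem:W}
For $w \in W$ there is a morphism $g_w \colon \ft \to \G$ such that, for all perverse $\cF$ and $f \in \sM(\cF)$,
\[
(w \cdot f)(h)=g_w(h) \cdot f(w^{-1}h) \qquad \text{and} \qquad g_w(h) \cdot (e+w^{-1}h)=e+h.
\]
\end{lem}

\begin{proof}
The map $f \mapsto w \cdot (f \circ w)$ is an $R$-linear tensor automorphism of the functor $V \mapsto R \otimes V$ on $\Rep(\G)$. By Tannakian duality it is given by an element $g_w \in \G(R)$. The determinant line bundle is $\GD$-equivariant, so $w$ commutes with $c_1$. This is the second formula.
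\end{proof}

For perverse $\cF$, let $\sM_\lambda(\cF) \subset Q \otimes_R \sM(\cF)$ be the $Q$-span of the classes supported at $L_\lambda$, that is, of the image of $\sH^\bullet_{\TD}(i_\lambda^!\cF)$.

\begin{lem}
\label{lem:localization}
If $\cF$ is perverse and $V=\sS(\cF)$, then $\sM_0(\cF)=(Q \otimes V)^{\bZ}$.
\end{lem}

\begin{proof}
Each Iwahori orbit in $\Gr$ is a representation of $\TD$ whose weights are roots of $\GD$. These roots are nonzero in $\Lambda$, so the complement of the origin in the orbit has torsion equivariant cohomology. The localization theorem therefore holds with coefficients in $\FF$:
\[
Q \otimes V=\bigoplus_\lambda \sM_\lambda(\cF), \qquad \sM_\lambda(\cF) \cong Q \otimes_R \sH^\bullet_{\TD}(i_\lambda^!\cF).
\]

This grading is compatible with~\eqref{eqn:fusion}. Indeed, the product of classes supported at $L_\lambda$ and $L_{\lambda'}$ is supported at the point $(L_\lambda,L_{\lambda'})$ of $Y_1$. This point lies on a $\TD$-fixed section of $Y \to \CC$, near which $(Y,\cK)$ is a product with $\CC$. So the class extends to a class on $Y$ supported on that section. Its restriction to $Y_0$ is supported at a point which the convolution map sends to $L_{\lambda+\lambda'}$.

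By Tannakian duality, the grading comes from a homomorphism $\gamma \colon \T_Q \to \G_Q$. For dominant $\lambda$ we have $\sM_\lambda(\mathrm{IC}^\lambda) \neq 0$, where $\mathrm{IC}^\lambda$ is the intersection complex of $\overline{\Gr^\lambda}$. So $\gamma$ has trivial kernel. Cup product with $c_1$ preserves supports, so $\gamma$ takes values in $\bZ$. Since $\bZ$ is a torus of rank $r$, the map $\gamma$ is an isomorphism onto $\bZ$, and its invariants are $\sM_0(\cF)$.
\end{proof}

\subsection{Comparison of morphisms}

For $V$ in $\Rep(\G)$, define
\[
V^\natural:=(R \otimes V)^W \cap (Q \otimes V)^{\bZ},
\]
where $W$ acts as in Lemma~\ref{lem:W}. We describe this space in two ways.

\begin{prop}
\label{prop:topological}
Let $\cF$ be in $\PParity$ and $V=\sS(\cF)$. Then $\varphi \mapsto \sM(\varphi)(1)$ is a bijection $\Hom^\bullet(\delta,\cF) \simto V^\natural$.
\end{prop}

\begin{proof}
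All orbits $\Gr^\lambda$ have even dimension, because $\GD$ is simply connected. So the $!$-restriction of $\cF$ to each orbit is a sum of even shifts of the constant sheaf. In particular, since $\sH^\bullet_{\GO}(\mathrm{pt})=R^W$,
\[
\Hom^\bullet(\delta,\cF)=\sH^\bullet_{\GO}(i_0^!\cF)=\sH^\bullet_{\TD}(i_0^!\cF)^W .
\]
Each $\sH^\bullet_{\TD}(\Gr^\lambda)$ is free over $R$ and even, as $\Gr^\lambda$ is paved by affine spaces. The long exact sequences of the stratification therefore break up. We obtain a $W$-equivariant exact sequence of free $R$-modules
\[
0 \to \sH^\bullet_{\TD}(i_0^!\cF) \to \sM(\cF) \to \sH^\bullet_{\TD}(\Gr \smallsetminus \{L_0\},\cF) \to 0 .
\]
Since the last term is torsion-free, the first is $\sM(\cF) \cap \sM_0(\cF)$. Now apply Lemma~\ref{lem:localization} and take $W$-invariants.
\end{proof}

\begin{prop}
\label{prop:algebraic}
Let $V$ be in $\Rep(\G)$. Then $F \mapsto F \circ \epsilon$ is a bijection from the space of $\G$-equivariant polynomial maps $\fg \to V$ onto $V^\natural$.
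\end{prop}

\begin{proof}
If $F$ is equivariant, then $F \circ \epsilon$ is fixed by $\bZ$, and it is $W$-invariant by Lemma~\ref{lem:W}. It determines $F$, because $\G \cdot (e+\ft)$ is dense in $\fg$.

Conversely let $f \in V^\natural$, and put $f'(h):=u(h)^{-1} \cdot f(h)$ for $h \in \ft_\rs$. Since $\bZ=u\T_Qu^{-1}$, the map $f'$ takes values in $V^\T$. The element $u(h)^{-1}g_w(h)u(w^{-1}h)$ sends $w^{-1}h$ to $h$, so at the generic point it lies in $\dot w\T$. The $W$-invariance of $f$ thus reads $f'(h)=\dot w \cdot f'(w^{-1}h)$. It follows that $(g\T,h) \mapsto g \cdot f'(h)$ is a $W$-invariant map on $\G/\T \times \ft_\rs$.

By (F3) this map descends to an equivariant map $F \colon \fg_\rs \to V$, and $F(e+h)=f(h)$ for $h \in \ft_\rs$. The pullback of $F$ along $(g,h) \mapsto g \cdot (e+h)$ is $(g,h) \mapsto g \cdot f(h)$, which is regular on all of $\G \times \ft$. By Corollary~\ref{cor:codim} and Lemma~\ref{lem:poles}, $F$ is regular on $\fg$.
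\end{proof}

Let $\sT \subset \Coh^{\G \times \Gm}(\fg)$ be the full subcategory of finite sums of objects $V \otimes \cO_\fg\langle n \rangle$ with $V$ tilting. For $\cE$ in $\sT$, set $\sN(\cE):=\Gamma(\ft,\epsilon^*\cE)$. We have
\[
(\check\lambda_\circ(t),t) \cdot (e+h)=e+t^{-2}h ,
\]
so $\sN$ is a monoidal functor to graded $R$-modules, with $\ft^* \subset R$ in degree $2$. In $\sN(V \otimes \cO_\fg\langle n \rangle)=R \otimes V$, the weight space $V_\lambda$ has degree $\langle \lambda,\check\lambda_\circ \rangle+n$. By (G1) and (G3) we get graded isomorphisms
\begin{equation}
\label{eqn:MN}
\sM(\cF[-n]) \cong \sN(\sS(\cF) \otimes \cO_\fg\langle n \rangle) \qquad \text{for $\cF$ in $\PParity$.}
\end{equation}

\begin{cor}
\label{cor:hom}
Let $\cF,\cF'$ be in $\PParity$, and put $V=\sS(\cF)$ and $V'=\sS(\cF')$. The graded maps
\[
\Hom^\bullet(\cF,\cF') \xrightarrow{\ \sM\ } \Hom_R(R \otimes V,R \otimes V') \xleftarrow{\ \sN\ } \Hom_{\Coh^\G(\fg)}(V \otimes \cO_\fg,V' \otimes \cO_\fg)
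\]
are injective and have the same image.
\end{cor}

\begin{proof}
By (G2), $\cF$ has a dual $\cF^\vee$ in $\PParity$, corresponding to $V^*$. The functors $\sM$ and $\sN$ are monoidal, and by (G3) they send the duality data to those of $R \otimes V$. So we may replace $(\cF,\cF')$ by $(\delta,\cF' \star \cF^\vee)$. Both maps are then injective with image $(V' \otimes V^*)^\natural$, by Propositions~\ref{prop:topological} and~\ref{prop:algebraic}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:satake}}

\emph{Step 1: a monoidal equivalence $\Psi \colon \Parity \simto \sT$.}
For each parity complex $\cP$, fix a decomposition $\cP \cong \bigoplus_n \cF_n[-n]$ with $\cF_n$ in $\PParity$, taking the trivial one if $\cP$ is perverse. Set
\[
\Psi(\cP):=\bigoplus_n \sS(\cF_n) \otimes \cO_\fg\langle n \rangle .
\]
Then~\eqref{eqn:MN} gives an isomorphism $\sM(\cP) \cong \sN(\Psi\cP)$. By Corollary~\ref{cor:hom}, the functors $\sM$ and $\sN$ are faithful, and these isomorphisms identify the images of $\Hom(\cP,\cP')$ and $\Hom(\Psi\cP,\Psi\cP')$. Hence $\Psi$ extends uniquely to a fully faithful functor with $\sN \circ \Psi \cong \sM$. It is essentially surjective by (G2), and $\Psi \circ \{1\} \cong \langle -1 \rangle \circ \Psi$.

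Consider the composition
\[
\sN(\Psi\cP \otimes \Psi\cP') \cong \sM(\cP) \otimes_R \sM(\cP') \cong \sM(\cP \star \cP') \cong \sN(\Psi(\cP \star \cP')).
\]
If $\cP$ and $\cP'$ are perverse, it is induced by the tensor structure of $\sS$, by (G3). Shifts only introduce signs. So by additivity it always comes from a unique isomorphism $\Psi\cP \otimes \Psi\cP' \simto \Psi(\cP \star \cP')$. Naturality and the associativity and unit axioms can be checked after applying the faithful functor $\sN$, where they become the axioms for $\sM$.

\smallskip
\emph{Step 2: the monoidal functor $\Kb\sT \to \Db\Coh^{\G \times \Gm}(\fg)$ is an equivalence.}
For tilting $V$ and $V'$, the group $\Ext^i(V \otimes \cO_\fg,V' \otimes \cO_\fg\langle n \rangle)$ is a graded component of $\Ext^i_\G(V \otimes V'^*,\cO(\fg))$. The module $V \otimes V'^*$ has a Weyl filtration. By Andersen--Jantzen~\cite[\S4.4]{AJ}, the functions on the Lie algebra of a simply connected quasi-simple group have a good filtration in good characteristic. This applies to $\cO(\fg)$, since $\G$ and its simply connected cover have the same Lie algebra here. So these groups vanish for $i>0$ (see~\cite[II.4.13]{J1}), and the functor is fully faithful.

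For essential surjectivity we argue as in~\cite[\S5.5]{Ri}, where the argument is credited to Achar. Tilting modules generate $\Db\Rep(\G)$, so the essential image contains $V \otimes \cO_\fg$ for every finite-dimensional $\G \times \Gm$-module $V$. Every equivariant coherent sheaf is a quotient of such an object. By the syzygy theorem, it remains to treat an equivariant module $P$ which is graded free over $\cO(\fg)$. If $P_n$ is its lowest nonzero component, then $P_n \otimes \cO(\fg) \to P$ is an equivariant injection whose cokernel is graded free of smaller rank. Induction on the rank finishes this step.

\smallskip
Let $\Theta$ be the composition of $\Kb\Psi$ with the equivalence of Step~2. It is monoidal and triangulated, and it sends $\cF$ in $\PParity$ to $\sS(\cF) \otimes \cO_\fg$. It transforms $\langle 1 \rangle=\{-1\}[1]$ into $\langle 1 \rangle[1]$. \qed

\end{document}
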